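# Existence, uniqueness and the anti-maximum principle above the principal half-eigenvalues, with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong proved that the Dirichlet problem for a homogeneous, uniformly elliptic, fully nonlinear operator is solvable between the larger principal half-eigenvalue and the second eigenvalue, and that an anti-maximum principle holds near the lower endpoint. We prove the existence theorem for nonconvex operators that are merely measurable in $x$, on a class of domains containing all Lipschitz domains. We bound the length of the existence interval from below uniformly in the operator. We also prove a quantitative anti-maximum principle, valid in $C^1$ domains, and uniqueness for data of the appropriate sign. Finally, we settle the existence problem for Lane–Emden systems with $pq=1$ left open by Moreira dos Santos, Nornberg, Schiera and Tavares.

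## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain such that, for some $\theta>0$,

$$|B_r(y)\setminus\Omega|\ge\theta|B_r|\qquad(y\in\partial\Omega,\ 0<r\le1).\tag{D}$$

Write $J=(M,\xi,z)$ for a jet and $Ju=(D^2u,Du,u)$. Set

$$\mathcal P^+(M)=\sup_{\gamma I\le A\le\Gamma I}(-\operatorname{tr}AM),\qquad \mathcal P^-(M)=-\mathcal P^+(-M),\qquad E^\pm(J)=\mathcal P^\pm(M)\pm b|\xi|\pm b|z|,$$

where $0<\gamma\le\Gamma$ and $b\ge0$. The operator $F(J,x)$ is assumed to be measurable in $x$ and to satisfy

$$E^-(J-J')\le F(J,x)-F(J',x)\le E^+(J-J'),\qquad F(tJ,x)=tF(J,x)\quad(t\ge0).\tag{S}$$

With $F[u]=F(Ju,x)$, we study

$$F[u]=\lambda u+f\ \text{ in }\Omega,\qquad u\in C_0(\Omega).\tag{P}$$

Here $C_0(\Omega)$ consists of the continuous functions on $\overline\Omega$ vanishing on $\partial\Omega$. Equations and inequalities hold in the $L^n$-viscosity sense [CCKS]. We write $f=f^+-f^-$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$.

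An *eigenvalue* is a real $\lambda$ for which (P) with $f=0$ has a nonzero solution. Let $\Sigma^+$ and $\Sigma^-$ be the sets of eigenvalues with a positive and a negative eigenfunction, respectively. Define

$$\lambda_1^\pm=\sup\Sigma^\pm,\qquad\Lambda=\max\{\lambda_1^+,\lambda_1^-\},\qquad\lambda_2=\inf\{\text{eigenvalues}>\Lambda\}\in[\Lambda,\infty].$$

Under Armstrong's hypotheses $\Sigma^\pm$ are singletons, and these numbers are his.

### 1.2 Previous results

Armstrong [A] assumes that $\Omega$ is smooth and that $f\in C(\Omega)\cap L^\varrho(\Omega)$ with $\varrho>n$. Besides (S), he assumes a condition (F1) of Hölder continuity in $x$ with exponent above $1/2$. He proves:

- (P) is solvable for $\Lambda<\lambda<\lambda_2$ [A, Theorem 2.4].
- If $\Lambda=\lambda_1^+$ and $0\not\equiv f\le0$, all solutions are positive for $\Lambda<\lambda<\Lambda+\eta(f)$ [A, Theorem 2.5]. This extends the anti-maximum principle of [CP].

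The positivity of $\lambda_2-\Lambda$ and of $\eta(f)$ is obtained by compactness. At the end of [A, §5] he asks whether the solutions are unique, even for convex $F$.

The most general extension I know is [MNST, Theorems 1.10 and 1.11]. It allows unbounded lower-order coefficients and weights. It requires a $C^{1,1}$ domain, small mean oscillation of the leading part, and $W^{2,\varrho}$ regularity of solutions. For Lane–Emden systems it gives existence above the principal spectral curves when $p=q=1$, and states that the general case $pq=1$ is open.

For Bellman operators, uniqueness is known when $\lambda>\Lambda$ is close to *both* half-eigenvalues [FQS]. Explicit bounds and exact multiplicity results *between* the half-eigenvalues are proved in [PS].

For linear operators, see [Ch] for a universal spectral gap and [Bi] for the anti-maximum principle in nonsmooth domains. The anti-maximum interval of the Laplacian is estimated in [FHT]. The $p$-Laplacian, which is not covered here, is treated in [Bo].

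### 1.3 New results

With measurable coefficients the comparison principle can fail, even for linear equations [N]. We therefore use the following notion. Solutions $u_i$ of $F[u_i]=h_i\in L^n$ are *compatible* if

$$E^-[u_1-su_2]\le h_1-sh_2\le E^+[u_1-su_2]\qquad\text{for all }s\ge0.\tag{1}$$

We say $F$ has the *difference property* if any two solutions are compatible. This holds under (F1), and also whenever all solutions lie in $W^{2,n}_{\rm loc}$; see §2.

Fix a compact set $K\subset\Omega$. A constant is *universal* if it depends only on $n,\gamma,\Gamma,b,\Omega,K$. In Theorem A one may take $K=\emptyset$.

**Theorem A (existence).** *Assume only (S) and (D). Then $\Sigma^\pm$ are nonempty and compact. There is a universal $\delta>0$ such that (P) is solvable for every $f\in L^n(\Omega)$ whenever*
$$\Lambda<\lambda<\max\{\lambda_2,\Lambda+\delta\}.$$
*If $F$ has the difference property, then $\lambda_2\ge\Lambda+\delta$.*

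The reflection $F(J,x)\mapsto-F(-J,x)$ preserves (S) and exchanges $\Sigma^+$ and $\Sigma^-$. So in Theorems B and C we assume, without loss of generality, that $\Lambda=\lambda_1^+$.

We shall use the following interior flatness condition.

**(I$_\kappa$)** There is $r_0>0$ such that, for all $x\in\Omega$ and $0<r\le r_0$, some ball $B_r(y)\subset\Omega$ satisfies $|x-y|\le(1+\kappa)r$.

A $C^1$ domain satisfies (I$_\kappa$) for every $\kappa>0$. A Lipschitz domain satisfies it if its local Lipschitz constant is small in terms of $\kappa$.

**Theorem B (quantitative anti-maximum principle).** *Assume (S) and (D). There are a positive eigenfunction $\varphi$ for $\Lambda$, with $\max\varphi=1$, and universal constants $\varepsilon,c,C_0,C>0$ with the following property. Let $0\not\equiv f\in L^n(\Omega)$ and $0<\ell:=\lambda-\Lambda<\delta$, and put*
$$m(f)=\|f^-\|_{L^\varepsilon(K)}-C_0\|f^+\|_n .$$
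*Then (P) has a solution $u$ satisfying (i)–(iv). If $F$ has the difference property, every solution satisfies them.*

*(i) $\|u\|_\infty\le C\|f\|_n/\ell$.*

*(ii) If $m(f)>0$, then $\|u-t\varphi\|_\infty\le C\|f\|_n$ for some $t\ge m(f)/(C\ell)$.*

*(iii) If $f\ge0$ outside $K$ and $\ell\le c\,m(f)/\|f\|_n$, then $u>0$ in $\Omega$.*

*(iv) Let $n<\varrho<\infty$. There is $\kappa=\kappa(n,\gamma,\Gamma,\varrho)>0$ such that, if (I$_\kappa$) holds, $f\in L^\varrho$ and $\ell\le c_\varrho\,m(f)/\|f\|_\varrho$, then $u>0$ in $\Omega$. Here $c_\varrho>0$ depends only on $\varrho$ and the universal data.*

If $0\not\equiv f\le0$, then $m(f)>0$ for a suitable $K$. Thus (iv) contains Armstrong's anti-maximum principle, and it also allows $f$ to change sign.

The rate $1/\ell$ is attained by $f=-\varphi$, $u=\varphi/\ell$. Part (iv) fails for $\varrho=n$ [Sw]. Some flatness is needed, since the principle fails for the Laplacian on a square [Bi].

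**Theorem C (uniqueness).** *Assume (S) and (D). Let $0\not\equiv f\le0$ be in $L^n(\Omega)$, and let $0<\ell<\delta$.*

*(a) If $F$ has the difference property and $\ell\le c\,m(f)/\|f\|_n$, then (P) has exactly one solution.*

*(b) Suppose that all solutions of $F[u]=h\in L^n$ lie in $W^{2,n}_{\rm loc}$, and that $\varphi\in W^{2,n}(\Omega)$. Then there is $\delta_1>0$, independent of $f$, such that (P) has exactly one solution for $\ell<\delta_1$.*

Part (a) applies to all of Armstrong's operators. Part (b) applies if $\partial\Omega$ is $C^{1,1}$, $F$ is convex or concave in $M$, and $F(M,0,0,x)$ is continuous up to $\partial\Omega$ [W]. Neither part requires $\lambda_1^-$ to be close to $\lambda_1^+$. The sign condition on $f$ cannot be removed, even for convex $F$ (§7.3).

Theorem D, stated in §7.2, solves the open case $pq=1$ of [MNST].

Theorems A–C assume bounded lower-order coefficients. Theorem D allows the unbounded coefficients of [MNST].

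## 2. Tools and normalisations

We use the following published results.

**(T1)** The ABP estimate, the weak and full Harnack inequalities, the strong maximum principle and interior Hölder estimates hold for extremal inequalities with bounded lower-order coefficients and $L^n$ right-hand sides [CC, CCKS, KS].

**(T2)** For $0\le h\in L^n(\Omega)$ there is $\zeta\in W^{2,n}(\Omega)\cap C(\overline\Omega)$ with
$$\mathcal P^-(D^2\zeta)-b|D\zeta|\ge h,\qquad0\le\zeta\le C\|h\|_n.$$
This is [CCKS, Lemma 3.1], applied in a larger ball.

**(T3)** Solutions are twice differentiable a.e. and satisfy their equation pointwise a.e. Sub- and supersolutions are stable under locally uniform limits, provided the equations converge in $L^n$ on each $W^{2,n}$ test function. For $W^{2,n}_{\rm loc}$ functions the viscosity and a.e. notions agree. For continuous equations, $C^2$ test functions suffice. See [CCKS, §§2–3].

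**(T4)** Let $U$ be a smooth bounded domain and $K\subset U$ compact. If $0\le V\in C(\overline U)$ and $\mathcal P^+(D^2V)+b'|DV|\ge g\ge0$ in $U$, then $\|g\|_{L^\varepsilon(U)}\le C\min_KV$. Here $\varepsilon$ and $C$ depend only on $n,\gamma,\Gamma,b',U,K$. This is Krylov's quantitative strong maximum principle, in the form of [Si, Corollary 3.1]. Unbounded $g$ are handled by truncation.

**(T5)** Under (S) and (F1), in a smooth domain, both principal eigenfunctions exist. Moreover, (P) is solvable for $\Lambda<\lambda<\lambda_2$ and $f\in C(\overline\Omega)$ [A, Theorems 2.2 and 2.4]. Condition (F1) holds if $|F(J,x)-F(J,y)|\le L|J||x-y|$.

**The difference property.** For $W^{2,n}_{\rm loc}$ solutions, (1) follows pointwise from (S).

Under (F1), [A, Lemma 3.2] shows that $F[u]\le h$ and $F[v]\ge h'$ imply $E^-[u-v]\le h-h'$, when $h,h'$ are continuous. For $L^n$ data, approximate $h_1$ and $sh_2$ in $L^n$ by continuous functions. Apply (T2) to the absolute values of the errors, obtaining $\zeta_j,\zeta_j'\to0$ uniformly. Then $u_1-\zeta_j$ is a subsolution and $su_2+\zeta_j'$ a supersolution, with continuous right-hand sides tending to $h_1$ and $sh_2$. Stability gives the first inequality in (1). The second is symmetric.

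**Eigenvalue bounds.** Fix a ball $B=B_r(x_*)\Subset\Omega$, and put $s(x)=r^2-|x-x_*|^2$. For a sufficiently large $R\ge b$,
$$E^+[s^2]\le-8\gamma r^2+Cs+bs^2\le Rs^2\quad\text{in }B.$$
Consider a positive eigenfunction, with eigenvalue $\mu$, of any operator satisfying (S) on a bounded domain containing $\overline B$. Touching it from below by a multiple of $s^2$ gives $\mu\le R$. Touching it from above by a constant gives $\mu\ge-b$. By reflection, $|\mu|\le R$ for every eigenvalue with a one-signed eigenfunction.

Put $\beta=b+R+1$ and
$$L^\pm[w]=\mathcal P^\pm(D^2w)\pm b|Dw|\pm\beta|w|.$$
Then $L^+[-w]=-L^-[w]$. For $|\lambda|\le R+1$,
$$E^-[w]\le\lambda w+h\le E^+[w]\quad\Longrightarrow\quad L^-[w]\le h\le L^+[w].\tag{2}$$

**Choice of $K$.** If an open set $O\subset\Omega$ has sufficiently small measure, the zero-order term can be absorbed in the ABP estimate. Thus
$$L^+[w]\ge-h\ \text{ in }O\quad\Longrightarrow\quad\sup_Ow^-\le2\sup_{\partial O}w^-+C\|h\|_n.\tag{3}$$
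It suffices to prove the theorems for a larger $K$. We therefore assume that $\overline B\subset K$ and that (3) holds for every open $O\subset\Omega\setminus K$. Fix a smooth domain $U$ with $K\subset U\Subset\Omega$.

## 3. Estimates near the principal eigenvalue

In this section $D$ is any domain with $U\subset D\subset\Omega$. The constants do not depend on $D$. The combination of (3) with Harnack's inequality goes back to [BNV].

**Lemma 1.** *Let $z\in C_0(D)$ satisfy $z\ge0$ on $K$ and $L^+[z]\ge g-h$ in $D$, where $g,h\ge0$ lie in $L^n$.*

*(a) $\|g\|_{L^\varepsilon(K)}\le C_0(\min_Kz+\|h\|_n)$.*

*(b) If also $L^-[z]\le h$, then $\|z\|_\infty\le C(\min_Kz+\|h\|_n)$.*

*(c) If $h=0$ and $\min_Kz=0$, then $z\equiv0$ and $g=0$.*

*Proof.* By (3) in $D\setminus K$, we have $z\ge-N$ with $N=C\|h\|_n$. Part (c) then follows from the strong maximum principle.

For (b), the nonnegative function $z+N$ satisfies both extremal inequalities with $h+\beta N$ in place of $h$. Harnack's inequality in $U$ gives $\max_Kz\le C(\min_Kz+\|h\|_n)$. Now apply (3) to $-z$ in $D\setminus K$.

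For (a), take $\zeta$ from (T2) for $h+\beta N$. Then $Y=z+N+\zeta\ge0$ satisfies $L^+[Y]\ge g$. Choose $a>0$ with $\gamma a^2\ge ab+\beta$, and write $Y=e^{ax_1}V$. Subadditivity of $\mathcal P^+$ gives
$$\mathcal P^+(D^2V)+(b+2a\Gamma)|DV|\ge e^{-ax_1}g.$$
Apply (T4), noting that $\min_KV\le C(\min_Kz+\|h\|_n)$. ∎

This lemma fixes the constants $\varepsilon$ and $C_0$ in the definition of $m(f)$.

**Proposition 2.** *There is a universal $\delta\in(0,1]$ with the following property. Let $G$ satisfy (S) in $D$. Let $\varphi>0$ and $\psi<0$ be eigenfunctions of $G$ in $C_0(D)$, of sup norm one, with eigenvalues $\mu^+\ge\mu^-$. Suppose that $u\in C_0(D)$ solves $G[u]=\lambda u+f$, that $u$ is compatible with $\varphi$ and $\psi$, and that $0<\ell:=\lambda-\mu^+\le\delta$. Then (i) and (ii) of Theorem B hold.*

*Proof.* By (2) and Lemma 1(b), $\varphi\ge c_0$ and $|\psi|\ge c_0$ on $K$, with $c_0>0$ universal. For $(\chi,\mu)=(\varphi,\mu^+)$ or $(\psi,\mu^-)$, compatibility and (2) give
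$$L^-[u-s\chi]\le(\lambda-\mu)s\chi+f\le L^+[u-s\chi]\qquad(s\ge0).\tag{4}$$

*Case 1: $u<0$ on $K$.* Let $s=\min_K(u/\psi)>0$ and $z=s\psi-u$. Then $\min_Kz=0$ and
$$L^+[z]\ge(\lambda-\mu^-)s|\psi|+f^--f^+.$$
Apply Lemma 1(a) with $h=f^+$, taking each of the first two terms in turn as $g$. This gives
$$(\lambda-\mu^-)s\le C\|f^+\|_n,\qquad m(f)\le0.\tag{5}$$
Lemma 1(b) now yields $\|z\|_\infty\le C\|f\|_n$. Since $\lambda-\mu^-\ge\ell$, (i) follows. Part (ii) is vacuous in this case.

*Case 2: $t:=\max_K(u/\varphi)\ge0$.* The function $z=t\varphi-u$ has $\min_Kz=0$. Lemma 1(a), with $g=f^-$ and $h=f^++\ell t\varphi$, gives $m(f)\le C\ell t$. Lemma 1(b) gives
$$\|u-t\varphi\|_\infty\le C_1(\ell t+\|f\|_n).\tag{6}$$
Set $\delta=\min\{1,c_0/(4C_1)\}$. Both (i) and (ii) follow once we prove $\ell t\le C\|f\|_n$.

This is clear if $t\le4C_1\|f\|_n/c_0$. Otherwise the right side of (6) is at most $c_0t/2$, so $s:=\min_K(u/\varphi)\ge t/2$. The function $u-s\varphi$ has minimum zero on $K$, and
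$$L^+[u-s\varphi]\ge\ell s\varphi-f^-.$$
Lemma 1(a) gives $\ell s\le C\|f\|_n$, as required. ∎

By reflection, (i) also holds when $\mu^->\mu^+$, with $\ell=\lambda-\mu^-$.

## 4. Proof of Theorem A

Write $G_k\to F$ if $\sup_{|J|=1}|G_k(J,\cdot)-F(J,\cdot)|\to0$ in measure. Fix an increasing exhaustion of $\Omega$ by smooth domains $\Omega_k\Subset\Omega$ containing $\overline U$.

We first record a boundary estimate. Let $0\le w\in C(\mathbb R^n)$ vanish outside $\Omega$ and satisfy $\mathcal P^-(D^2w)-b|Dw|\le h$ in $\mathbb R^n$. For $y\in\partial\Omega$ and $r\le1$, apply the weak Harnack inequality to $\sup_{B_{2r}(y)}w-w$ and use (D). We obtain
$$\sup_{B_r(y)}w\le\vartheta\sup_{B_{2r}(y)}w+Cr\|h\|_{L^n(B_{2r}(y))},\tag{7}$$
with $\vartheta<1$ universal.

**Lemma 3.** *Let $D_k=\Omega_k$ or $D_k=\Omega$, and let $G_k$ satisfy (S). Suppose that $u_k\in C_0(D_k)$ are uniformly bounded and solve $G_k[u_k]=\nu_ku_k+f_k$, where $\nu_k\to\nu$ and $f_k\to f$ in $L^n$. Then a subsequence, extended by zero, converges uniformly to some $u\in C_0(\Omega)$. If $G_k\to F$, then $F[u]=\nu u+f$.*

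*Proof.* The zero extensions of $u_k^\pm$ satisfy the hypotheses of (7) with $h=(C+|f_k|)\mathbf 1_{D_k}$. Iterating (7) gives $|u_k|\le Cd^\alpha$ for some $\alpha>0$. Together with the interior Hölder estimate, this gives a uniformly convergent subsequence. If $G_k\to F$, the equations converge in $L^n$ on each test function, by dominated convergence. So (T3) applies. ∎

Without comparison, an arbitrary regularisation of $F$ is not guaranteed to recover the largest element of $\Sigma^+$. The next lemma constructs one that does. The idea of adapting the regularisation to a given viscosity solution is due to Jensen [J]; see also [CKLS].

**Lemma 4.** *There are operators $G_k\to F$ satisfying (F1), and (S) with the same constants as $F$. Given $\mu\in\Sigma^+$, they can be chosen so that*
$$\lambda_1^+(G_k,\Omega_k)\ge\mu-1/k.$$

*Proof.* Fix $k$. By Lusin's theorem there is a compact $A\subset\Omega$, with $|\Omega\setminus A|<1/k$, on which the map $x\mapsto F(\cdot,x)\in C(\{|J|=1\})$ is continuous. If $\mu$ is given, let $\phi>0$ be a corresponding eigenfunction. By (T3) we may also require that $\phi$ be twice differentiable and satisfy its equation at every point of $A$.

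For each $j$, choose finitely many points $x_i\in A$ and smooth functions $\eta_i\ge0$ supported in $B_{1/j}(x_i)$, with $\sum\eta_i\le1$ everywhere and $\sum\eta_i=1$ on $A$. Define
$$H_j(J,x)=\sum_i\eta_i(x)F(J,x_i)+\Big(1-\sum_i\eta_i(x)\Big)E^+(J).$$
These operators satisfy (S) and (F1), and $H_j\to F$ uniformly on $\{|J|=1\}\times A$. Taking $G_k=H_j$ with $j$ large proves the first assertion.

Let $w_j>0$ be the principal eigenfunction of $H_j$ in $\Omega_k$, with maximum one and eigenvalue $\mu_j$. It remains to show that every subsequential limit $\mu'$ of $\mu_j$ satisfies $\mu'\ge\mu$.

By Lemma 3, applied in $\Omega_k$, we may assume $w_j\to w\in C_0(\Omega_k)$ uniformly. Since $\phi>0$ on $\overline{\Omega_k}$, the number $s=\max(w/\phi)>0$ is attained at some $x_0\in\Omega_k$.

*Suppose $x_0\notin A$.* Near $x_0$ we have $H_j=E^+$ for large $j$, so $E^+[w]=\mu'w$ there. By the interior $C^{1,\alpha}$ estimate, $\mathcal P^+(D^2w)$ equals a Hölder continuous function. Since $\mathcal P^+$ is convex, $w$ is $C^2$ near $x_0$ [CC]. Now $w/s$ touches $\phi$ from below at $x_0$, and $E^+[\phi]\ge\mu\phi$. Hence $\mu'\ge\mu$.

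*Suppose $x_0\in A$.* Let $\eta>0$. Let $Q$ be the second-order Taylor polynomial of $s\phi$ at $x_0$, plus $\eta|x-x_0|^2$. Then $w-Q$ has a strict local maximum at $x_0$. So $w_j-Q$ has local maxima at points $y_j\to x_0$, and
$$H_j(J_j,y_j)\le\mu_jw_j(y_j),\qquad J_j:=(D^2Q,DQ(y_j),w_j(y_j))\to JQ(x_0).$$
The left side is a convex combination of $E^+(J_j)\ge F(J_j,x_0)$ and of values $F(J_j,x_i)$ with $x_i\in A$ and $|x_i-y_j|<1/j$. Continuity on $A$ therefore gives
$$F(JQ(x_0),x_0)\le\mu's\phi(x_0).$$
As $\eta\to0$, the left side tends to $F(sJ\phi(x_0),x_0)=\mu s\phi(x_0)$. Again $\mu'\ge\mu$. ∎

*Proof of Theorem A.* Take $G_k$ from Lemma 4. Let $\varphi_k>0$ and $\psi_k<0$ be its normalised principal eigenfunctions in $\Omega_k$, with eigenvalues $\mu_k^\pm\in[-R,R]$. By Lemma 3 and the strong maximum principle, subsequences converge to eigenfunctions $\varphi>0$ and $\psi<0$ of $F$, with eigenvalues $\mu^\pm$. Thus $\Sigma^\pm\ne\emptyset$. These sets are bounded, and Lemma 3 with $G_k=F$ shows that they are closed.

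After a reflection, $\Lambda=\lambda_1^+$. Repeat the construction with $\mu=\Lambda$ in Lemma 4. Then $\mu^+=\Lambda\ge\mu^-$, and so
$$\Lambda_k:=\max\{\mu_k^+,\mu_k^-\}\to\Lambda.$$
Each $G_k$ has the difference property. Proposition 2 with $f=0$ shows that $G_k$ has no eigenvalue in $(\Lambda_k,\Lambda_k+\delta]$. The same argument applies to $F$ if $F$ has the difference property, which proves the last assertion of the theorem.

Fix $\Lambda<\lambda<\max\{\lambda_2,\Lambda+\delta\}$. We claim that $\lambda<\lambda_2(G_k,\Omega_k)$ for large $k$. Otherwise infinitely many $G_k$ have an eigenvalue in $[\Lambda_k+\delta,\lambda+1/k]$. By Lemma 3, $F$ then has an eigenvalue in $[\Lambda+\delta,\lambda]$. This forces $\lambda\ge\max\{\lambda_2,\Lambda+\delta\}$, a contradiction.

Choose $f_k\in C(\overline\Omega)$ with $f_k\to f$ in $L^n$. By (T5), for large $k$ there is $u_k\in C_0(\Omega_k)$ with $G_k[u_k]=\lambda u_k+f_k$.

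The sequence $u_k$ is bounded. If $\lambda<\Lambda+\delta$, this follows from Proposition 2. If $\lambda<\lambda_2$ and the sequence were unbounded, Lemma 3 applied to $u_k/\|u_k\|_\infty$ would show that $\lambda$ is an eigenvalue of $F$, which it is not. By Lemma 3, a subsequence converges to a solution $u$ of (P). ∎

The inequalities (1) for $(u_k,\varphi_k)$ and $(u_k,\psi_k)$ pass to the limit. Hence the solution just constructed is compatible with $\varphi$ and $\psi$.

## 5. Proof of Theorem B

Hopf's lemma can fail in $C^1$ domains. We replace it by an iteration in the spirit of the boundary Harnack arguments of [DS, RT].

**Lemma 5.** *Let $n<\varrho<\infty$. There is $\kappa=\kappa(n,\gamma,\Gamma,\varrho)>0$ with the following property. If (D) and (I$_\kappa$) hold, there are $s_0,C_2>0$, depending only on $\varrho$ and the universal data, such that every $u\in C_0(\Omega)$ with*
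$$L^-[u]\le h,\qquad L^+[u]\ge-h,\qquad u>C_2\|h\|_\varrho\ \text{ on }\{d\ge s_0\}$$
*for some $0\le h\in L^\varrho(\Omega)$ is positive in $\Omega$.*

*Proof.* Put $a=2-n/\varrho>1$, $H=\|h\|_\varrho$ and $\omega(s)=\min_{\{d\ge s\}}u$. Let $\kappa<1/8$. Take $s_0\le\min\{1,r_0/2\}$ with $bs_0\le1$ and $\beta s_0^2\le1$. Suppose that $s\le s_0$ and $\omega(s)>0$.

*Step 1: the negative part is small.* Let $N=\max u^-$. If $N>0$, it is attained in $B_s(y)$ for some $y\in\partial\Omega$. By (7) and Hölder's inequality,
$$N\le\vartheta N+Cs^aH+Cs^2N.$$
After decreasing $s_0$, we get $N\le Cs^aH$. The function $W=u+N\ge0$ satisfies both extremal inequalities with $h'=h+\beta N$. On every ball of radius at most $2s$ we have $s\|h'\|_{L^n}\le Cs^aH$.

*Step 2: positivity moves towards the boundary.* Let $d(x)\ge8\kappa s$. Choose $B_{2s}(y)\subset\Omega$ with $|x-y|\le2(1+\kappa)s$. There is a point $x'$ with
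$$|x-x'|\le4\kappa s,\qquad|x'-y|\le2(1-\kappa)s.$$
On $\overline{B_s(y)}$ we have $W\ge\omega(s)$. In the annulus $B_{2s}(y)\setminus\overline{B_s(y)}$, the barrier
$$v=\omega(s)\,\frac{e^{-\alpha|\cdot-y|^2/s^2}-e^{-4\alpha}}{e^{-\alpha}-e^{-4\alpha}}$$
satisfies $L^+[v]\le0$ for a suitable $\alpha=\alpha(n,\gamma,\Gamma)$. Also $W\ge v$ on the boundary of the annulus. The ABP estimate on $\{W<v\}$ therefore gives
$$W(x')\ge c'\kappa\,\omega(s)-Cs^aH.$$
Harnack's inequality in $B_{8\kappa s}(x)$ gives $W(x)\ge c''W(x')-Cs^aH$. The constants $c',c''$ depend only on $n,\gamma,\Gamma$, because the rescaled lower-order coefficients are at most one. Subtracting $N$, we obtain
$$\omega(8\kappa s)\ge c'c''\kappa\,\omega(s)-Cs^aH.$$

*Step 3: iteration.* Since $a>1$, we can fix $\kappa$ so that $c'c''\kappa\ge2(8\kappa)^a$. Put $s_j=(8\kappa)^js_0$ and $M_j=\omega(s_j)/s_j^a$. Whenever $M_j>0$,
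$$M_{j+1}\ge2M_j-C'H.$$
With $C_2=C's_0^a$, the hypothesis says $M_0>C'H$. By induction $M_j>C'H$ for all $j$, so $u>0$ in $\Omega$. ∎

*Proof of Theorem B.* Take $\varphi,\psi$ from §4, and let $u$ be any solution compatible with both. Such a solution exists by §4. Under the difference property every solution qualifies. Proposition 2 gives (i) and (ii).

In (iii), we have $u\ge t\varphi-C\|f\|_n$ with $t\ge\|f\|_n/(Cc)$. For small $c$ this gives $u>0$ on $K$. Outside $K$ we have $L^+[u]\ge0$, so $u\ge0$ by (3). Every component of $\Omega\setminus K$ has a boundary point in $K$. The strong maximum principle therefore gives $u>0$.

In (iv), Harnack's inequality bounds $\varphi$ from below on $\{d\ge s_0\}$. Also $t\ge\|f\|_\varrho/(Cc_\varrho)$. For small $c_\varrho$, (ii) gives $u>C_2\|f\|_\varrho$ on this set. Apply Lemma 5 with $h=|f|$. ∎

## 6. Proof of Theorem C

Existence follows from Theorem A. In both parts $F$ has the difference property. So any two solutions $u,v$ satisfy
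$$L^-[u-sv]\le(1-s)f\le L^+[u-sv]\qquad(s\ge0).\tag{8}$$

### Part (a)

By Theorem B(ii), decreasing $c$ makes $\min_Ku$ and $\min_Kv$ larger than any prescribed universal multiple of $\|f\|_n$. Put
$$t_*=\min_K(u/v)>0,\qquad t^*=\max_K(u/v).$$
Both $t^*v-u$ and $u-t_*v$ have minimum zero on $K$.

If $t^*<1$, then $L^+[t^*v-u]\ge(1-t^*)|f|$. Lemma 1(c) gives $f=0$, a contradiction. If $t_*>1$, then $L^+[u-t_*v]\ge(t_*-1)|f|$, with the same contradiction. Hence $t_*\le1\le t^*$.

By (8) and Lemma 1(b),
$$\|t^*v-u\|_\infty\le C(t^*-1)\|f\|_n,\qquad\|u-t_*v\|_\infty\le C(1-t_*)\|f\|_n.\tag{9}$$
Adding gives $(t^*-t_*)\|v\|_\infty\le C(t^*-t_*)\|f\|_n$. Since $\|v\|_\infty>C\|f\|_n$, we get $t^*=t_*=1$. Then (9) gives $u=v$. ∎

### Part (b)

*Step 1: every solution has $\max_Ku>0$.* Since $f^+=0$, (5) excludes $u<0$ on $K$. If $\max_Ku=0$, then Lemma 1(c), applied to $L^+[-u]\ge|f|$, gives $f=0$.

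*Step 2: the normalised jets are close to $J\varphi$ in measure.* We use the device of enlarging the ellipticity constants, as in Lin's $W^{2,\varepsilon}$ estimate [L]. Define $\widehat L^+$ like $L^+$, but with constants $\gamma/2,\,2\Gamma,\,b+1,\,\beta+1$. Then
$$\widehat L^+(J)\ge L^+(J)+c_1|J|\qquad\text{for some }c_1>0.$$

Let $\eta>0$. Choose a compact $K'\supset K$ so large that $\|J\varphi\|_{L^n(\Omega\setminus K')}\le\eta$ and that (3) holds for $\widehat L^+$ outside $K'$. Lemma 1 then holds in $\Omega$ for $\widehat L^+$ and $K'$, with new constants $\varepsilon',C'$.

Put $t_u=\max_{K'}(u/\varphi)>0$ and $z_u=\varphi-u/t_u$, so that $\min_{K'}z_u=0$. By (4) and $f\le0$, we have $L^+[z_u]\ge-\ell$. Hence
$$\widehat L^+[z_u]\ge c_1|Jz_u|\mathbf 1_{K'}-\ell.$$
Lemma 1(a) gives $\|Jz_u\|_{L^{\varepsilon'}(K')}\le C''\ell$, with $C''$ independent of $f$ and $u$. The same holds for $v$. Define
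$$e=\min\{|J\varphi|,\ |Jz_u|+|Jz_v|\}.$$
By Chebyshev's inequality and the integrability of $|J\varphi|^n$, there is $\delta_1\in(0,\eta]$ such that
$$\|e\|_n\le2\eta\qquad\text{for }\ell<\delta_1.\tag{10}$$
This $\delta_1$ does not depend on $f,u,v$.

*Step 3: distinct solutions are strictly ordered on $K$.* Put $w=u-v$. Fix a point $x$ at which the equations for $u,v,\varphi$ hold.

By Lebourg's mean value theorem [Cl, Theorem 2.3.7], there are a jet $J_0$ on the segment $[Ju,Jv]$ and a linear form $\Xi$ in the Clarke gradient of $F(\cdot,x)$ at $J_0$ such that $\Xi(Jw)=\lambda w$. This gradient is the convex hull of limits of ordinary gradients. So (S) and Euler's identity give
$$E^-\le\Xi\le E^+,\qquad\Xi(J_0)=F(J_0,x).$$

The jet $J_0$ is a positive multiple of $J\varphi-Z$, where $Z$ is a convex combination of $Jz_u$ and $Jz_v$. Hence $\Xi(J\varphi-Z)=F(J\varphi-Z,x)$, and therefore
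$$|\Xi(J\varphi)-\Lambda\varphi|=|\Xi(J\varphi)-F(J\varphi,x)|\le C\min\{|J\varphi|,|Z|\}\le Ce.$$
For every real $s$, it follows that
$$\big|\Xi(J(w-s\varphi))-\lambda(w-s\varphi)\big|\le|s|(\ell+Ce).$$
Thus, almost everywhere,
$$L^-[w-s\varphi]\le|s|(\ell+Ce),\qquad L^+[w-s\varphi]\ge-|s|(\ell+Ce).$$

Take $s=\max_K(w/\varphi)$. Lemma 1(b) and (10) give
$$\|s\varphi-w\|_\infty\le C\eta|s|.$$
This $C$ is universal; in particular it does not depend on $K'$. Choose $\eta$ with $C\eta\le c_0/2$. If $s=0$, then $w\equiv0$. Otherwise $w$ has a strict sign on $K$.

*Step 4: strict ordering is impossible.* Suppose $u<v$ on $K$. Let
$$\sigma=\min\{s\in[0,1]:sv\ge u\text{ on }K\}.$$
Then $\sigma<1$, and $\sigma>0$ by Step 1. By minimality, $\min_K(\sigma v-u)=0$. But (8) gives $L^+[\sigma v-u]\ge(1-\sigma)|f|$. Lemma 1(c) yields $f=0$, a contradiction. ∎

## 7. A degree formula and Lane–Emden systems

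### 7.1 The degree

Armstrong computes the relevant degree by a homotopy to the Laplacian. The following computation uses only the fixed point index $i_P$ in a cone [Am].

**Lemma 6.** *Let $X$ be a Banach space with open unit ball $\mathcal B$. Let $P$ be a closed convex cone with nonempty interior and $P\cap(-P)=\{0\}$. Let $T:X\to X$ be continuous, compact and positively homogeneous, and assume*
$$u-u'\in P\ \Longrightarrow\ Tu-Tu'\in\operatorname{int}P\cup\{0\}.$$
*Suppose that $\phi_\pm=\sigma_\pm T\phi_\pm$ for some $\phi_\pm\in\pm P\setminus\{0\}$ and $\sigma_\pm\in(0,1)$. Suppose also that $u=\sigma Tu$ has no nonzero solution for $\max\{\sigma_+,\sigma_-\}<\sigma\le1$. Then*
$$\deg(I-T,\mathcal B,0)=-1.$$

*Proof.* Replacing $P$ by $-P$ if necessary, assume $\sigma_+\ge\sigma_-$. Since $T0=0$, we have $\phi_\pm\in\pm\operatorname{int}P$.

We claim that every nonzero solution of $u=\sigma Tu$ with $0<\sigma\le1$ lies in $\pm\operatorname{int}P$. By hypothesis $\sigma\le\sigma_+$. If $u\in-P$, the claim is immediate. Otherwise let $t>0$ be minimal with $t\phi_+-u\in P$. Then
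$$t\phi_+-u=\sigma\big(T(t\phi_+)-Tu\big)+(\sigma_+-\sigma)T(t\phi_+)\in\operatorname{int}P\cup\{0\}.$$
Minimality forces $u=t\phi_+$, which proves the claim.

Define $\mathcal N(u)=\|u\|\,Tu$. On $\partial\mathcal B$ this map equals $T$ and has no fixed point. For small $r$ we have $\|\mathcal N(u)\|<\|u\|$ when $0<\|u\|\le r$. So the origin has index $1$, both in $X$ and relative to $\pm P$.

Next, $u=Tu+s\phi_+$ has no solution $u\in P$ with $s>0$. Indeed, let $t$ be maximal with $u\ge t\phi_+$ in the order defined by $P$. Monotonicity gives $u\ge(t/\sigma_++s)\phi_+$, contradicting maximality. By the standard criterion [Am, Lemma 12.1], $i_P(\mathcal N,P\cap\mathcal B)=0$.

The nonzero fixed points of $\mathcal N$ in $P\cap\mathcal B$ therefore have total index $-1$ relative to $P$. They lie in $\operatorname{int}P$, so by excision their Leray–Schauder index in $X$ is also $-1$. The same holds for $-P$. By the claim, $\mathcal N$ has no other nonzero fixed points in $\mathcal B$. The degree is $1-1-1=-1$. ∎

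### 7.2 Systems

Let $\Omega$ be a bounded $C^{1,1}$ domain, $\varrho>n$, and $0\le\tau_i\in L^\varrho(\Omega)$. Let $p,q>0$ with $pq=1$, and write $[t]^p=|t|^{p-1}t$. For $\lambda,\mu>0$ consider

$$F_1[u]=\lambda\tau_1[v]^q+f_1,\qquad F_2[v]=\mu\tau_2[u]^p+f_2,\qquad u,v\in C_0(\Omega).\tag{11}$$

Let $X=C^1(\overline\Omega)\cap C_0(\Omega)$, and let $P$ be its cone of nonnegative functions. We assume two properties.

**(R1)** For $h\in L^\varrho$, the Dirichlet problem $F_i[w]=h$ has a unique solution $S_ih\in X$. The map $S_i:L^\varrho\to X$ is continuous, compact and positively homogeneous. If $h\ge h'$, then $S_ih-S_ih'\in\operatorname{int}P\cup\{0\}$.

**(R2)** The homogeneous system has a positive solution pair for some $(\lambda,\mu)$, and a negative solution pair for some $(\lambda,\mu)$.

Both hold under the hypotheses of [MNST], where the opposite sign convention is used. Property (R1) collects scalar solvability, comparison, the $C^{1,\alpha}$ estimate and Hopf's lemma. Property (R2) is [MNST, Theorem 1.3].

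In the homogeneous system, replacing $v$ by $sv$ with $s>0$ replaces $(\lambda,\mu)$ by $(s^{-q}\lambda,s\mu)$. So nontrivial solvability depends only on $\lambda\mu^q$. Let $\Theta^\pm$ be the values of $\lambda\mu^q$ in (R2). Let $\Theta_2$ be the infimum of the values above $\max\{\Theta^+,\Theta^-\}$ for which a nontrivial solution exists. The corresponding level sets are the principal and second spectral curves of [MNST].

**Theorem D.** *Assume (R1), (R2) and $pq=1$. If*
$$\max\{\Theta^+,\Theta^-\}<\lambda\mu^q<\Theta_2,$$
*then (11) has a solution for all $f_1,f_2\in L^\varrho(\Omega)$.*

*Proof.* For $t\in[0,1]$ and $u\in X$ define
$$\mathcal H(t,u)=S_1\Big(\lambda\tau_1\big[S_2(\mu\tau_2[u]^p+t^pf_2)\big]^q+tf_1\Big).$$
This map is continuous and compact. The map $T=\mathcal H(0,\cdot)$ has the monotonicity required in Lemma 6, and it is homogeneous of degree $pq=1$.

The equation $u=\sigma Tu$ is the homogeneous system at $(\sigma\lambda,\mu)$. So Lemma 6 applies with $\sigma_\pm=\Theta^\pm/(\lambda\mu^q)$.

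By compactness, $\mathcal H(t,\cdot)$ has no fixed point on $\partial\mathcal B$ for small $t$. Its degree is therefore $-1$, and it has a fixed point $u_t$ for small $t>0$. By homogeneity,
$$u=u_t/t,\qquad v=S_2(\mu\tau_2[u]^p+f_2)$$
solve (11). ∎

### 7.3 The sign condition in Theorem C is necessary

This example is an index count of Lazer–McKenna type [LM]. Take a smooth domain whose Dirichlet Laplace eigenvalues, counted with multiplicity, satisfy $\nu_1<\nu_2<\nu_3$. Let $e_1>0$ be the first eigenfunction. Put $k=\nu_2-\nu_1$ and
$$F[u]=-\Delta u+ku^-.$$
This operator is convex, with $\lambda_1^+=\nu_1$ and $\lambda_1^-=\nu_1-k$. We show that (P) with $f=e_1$ has at least two solutions for every $\lambda=\nu_1+\ell$ with $0<\ell<\min\{\delta,\nu_3-\nu_2\}$.

Let $Tu=(-\Delta)^{-1}\big(\lambda u^+-(\lambda+k)u^-\big)$. Lemma 6 applies with $\sigma_+=\nu_1/\lambda$ and $\sigma_-=\nu_1/(\lambda+k)$. Indeed, a nonzero solution of $u=\sigma Tu$ with $\sigma_+<\sigma\le1$ would make $\sigma\lambda\in(\nu_1,\nu_1+\delta)$ an eigenvalue of $-\Delta u+\sigma ku^-$. Theorem A excludes this. As in §7.2, the solutions of (P) have total index $-1$.

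One solution is $u_0=-e_1/(k+\ell)$. Near $u_0$ in $X$, the map $T$ equals $(\nu_2+\ell)(-\Delta)^{-1}$. So $u_0$ has index $(-1)^2=1$, and another solution exists.

## References

[A] S. N. Armstrong, *Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations*, J. Differential Equations 246 (2009); arXiv:0806.2473.

[Am] H. Amann, *Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces*, SIAM Rev. 18 (1976).

[BNV] H. Berestycki, L. Nirenberg, S. R. S. Varadhan, *The principal eigenvalue and maximum principle for second-order elliptic operators in general domains*, Comm. Pure Appl. Math. 47 (1994).

[Bi] I. Birindelli, *Hopf's lemma and anti-maximum principle in general domains*, J. Differential Equations 119 (1995).

[Bo] V. Bobkov, *Remarks on the antimaximum principle*, arXiv:2608.03460.

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.

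[CCKS] L. Caffarelli, M. Crandall, M. Kocan, A. Święch, *On viscosity solutions of fully nonlinear equations with measurable ingredients*, Comm. Pure Appl. Math. 49 (1996).

[Ch] G. Chen, *Non-divergence parabolic equations of second order with critical drift in Lebesgue spaces*, arXiv:1511.01215.

[Cl] F. H. Clarke, *Optimization and Nonsmooth Analysis*, Wiley, 1983.

[CP] P. Clément, L. A. Peletier, *An anti-maximum principle for second-order elliptic operators*, J. Differential Equations 34 (1979).

[CKLS] M. Crandall, M. Kocan, P.-L. Lions, A. Święch, *Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations*, Electron. J. Differential Equations (1999), no. 24.

[DS] D. De Silva, O. Savin, *A short proof of boundary Harnack principle*, J. Differential Equations 269 (2020).

[FQS] P. Felmer, A. Quaas, B. Sirakov, *Resonance phenomena for second-order stochastic control equations*, SIAM J. Math. Anal. 42 (2010).

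[FHT] J. Fleckinger, J. Hernández, F. de Thélin, *Estimate of the validity interval for the antimaximum principle and application to a non-cooperative system*, arXiv:1901.03507.

[J] R. Jensen, *Uniformly elliptic PDEs with bounded, measurable coefficients*, J. Fourier Anal. Appl. 2 (1995).

[KS] S. Koike, A. Święch, *Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients*, J. Math. Soc. Japan 61 (2009).

[LM] A. C. Lazer, P. J. McKenna, *On the number of solutions of a nonlinear Dirichlet problem*, J. Math. Anal. Appl. 84 (1981).

[L] F.-H. Lin, *Second derivative $L^p$-estimates for elliptic equations of nondivergent type*, Proc. Amer. Math. Soc. 96 (1986).

[MNST] E. Moreira dos Santos, G. Nornberg, D. Schiera, H. Tavares, *Principal spectral curves for Lane–Emden fully nonlinear type systems and applications*, arXiv:2012.07794.

[N] N. Nadirashvili, *Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators*, Ann. Scuola Norm. Sup. Pisa 24 (1997).

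[PS] M. L. Pasinato, B. Sirakov, *A priori estimates and exact solvability for non-coercive stochastic control equations*, arXiv:2601.13444.

[RT] X. Ros-Oton, D. Torres-Latorre, *New boundary Harnack inequalities with right hand side*, J. Differential Equations 288 (2021).

[Si] B. Sirakov, *Boundary Harnack estimates and quantitative strong maximum principles for uniformly elliptic PDE*, Int. Math. Res. Not. (2018); arXiv:1608.01359.

[Sw] G. Sweers, *$L^n$ is sharp for the anti-maximum principle*, J. Differential Equations 134 (1997).

[W] N. Winter, *$W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully nonlinear, uniformly elliptic equations*, Z. Anal. Anwend. 28 (2009).
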